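\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\e}{\mathbf e}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\tq}{\tilde q}
\DeclareMathOperator{\Res}{Res}

\title[The highest power in a $q$-hypergeometric congruence]
{The highest power of a cyclotomic polynomial in a $q$-hypergeometric congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33D15; Secondary 11A07, 11B65, 40G10}
\keywords{basic hypergeometric series; supercongruences; $q$-congruences;
cyclotomic polynomial; well-poised series; Stokes phenomenon.}

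\begin{document}

\begin{abstract}
Many truncated basic hypergeometric series with denominator $(q^d;q^d)_k^r$ are known
to vanish modulo the square, the cube or the fourth power of a cyclotomic polynomial.
We prove a converse. If $r\geqslant 10$ and the series does not telescope, then, whatever its
numerator parameters and its polynomial factor, the fifth power occurs for at most finitely many primes.
The fourth power occurs infinitely often only for the parameters of two families singled out by Guo and Schlosser.
More precisely, we give a sharp upper bound for the exponent in terms of a sum of fractional parts.
The main ingredient is an irreducibility theorem for the Stokes operators of the series at $q=1$.
\end{abstract}

\maketitle

\section{Introduction}
Ramanujan-type formulas such as
\[
\sum_{k=0}^\infty(-1)^k(4k+1)\frac{(\frac12)_k^3}{k!^3}=\frac2\pi,
\]
in which $(a)_k=a(a+1)\cdots(a+k-1)$, have $p$-adic counterparts, thirteen of which were listed by
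Van Hamme \cite{Hamme} in 1997. Sometimes the truncated series simply vanishes to a high order.
For instance, a theorem of Long and Ramakrishna \cite[Thm.~2]{LR} implies that
\[
\sum_{k=0}^{p-1}(6k+1)\frac{(\frac13)_k^6}{k!^6}\equiv0\pmod{p^4}
\quad\text{for primes }p\equiv5\pmod 6 .
\]

Many $q$-congruences of this kind have been found since Guo and Zudilin \cite{GuoZu}
introduced creative microscoping. We write $(a;q)_k=\prod_{j<k}(1-aq^j)$,
$(a_1,\dots,a_r;q)_k=\prod_i(a_i;q)_k$ and $[n]=(1-q^n)/(1-q)$, and $\Phi_n(q)$ is the $n$-th cyclotomic polynomial.
Guo \cite{Guo} and Guo and Schlosser \cite{GS19,GS4} proved, respectively, that
\begin{align}
\sum_{k=0}^{n-1}\frac{(q;q^d)_k^d}{(q^d;q^d)_k^d}q^{dk}&\equiv0\pmod{\Phi_n(q)^2},\label{k2}\\
\sum_{k=0}^{n-1}[2dk+1]\frac{(q;q^d)_k^d}{(q^d;q^d)_k^d}q^{d(d-3)k/2}&\equiv0\pmod{\Phi_n(q)^3},\label{k3}\\
\sum_{k=0}^{n-1}[2dk+1]\frac{(q;q^d)_k^{2d}}{(q^d;q^d)_k^{2d}}q^{d(d-2)k}&\equiv0\pmod{\Phi_n(q)^4}.\label{k4}
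\end{align}
Here $d\geqslant3$ and $n\equiv-1\pmod d$ in \eqref{k2} and \eqref{k4}, while $d\geqslant 5$ is odd and
$2n\equiv-1\pmod d$ in \eqref{k3}. Guo and Schlosser \cite[Conjecture~1]{GS19} also conjectured
\eqref{k3} modulo $\Phi_n(q)^4$. Further families can be found in \cite{GS23}.
Congruences modulo fifth and sixth powers are known for particular series with few factors
(see, for instance, \cite{KJ,Wei}).

These results are lower bounds for an exponent, obtained by matching a given sum with a
summation or transformation formula. They do not say why high powers are as rare as observed in \cite{GS4},
or whether more factors would produce higher powers. We know of no earlier general result in this
direction, and our purpose is to provide one.

Let $d\geqslant2$ and $c\geqslant1$ be integers, let $a_1,\dots,a_r$ be integers not divisible by $d$, and let
$R(x)\in\Q(q)[x]$ be arbitrary. For $n$ coprime with $d$, put
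\begin{equation}\label{S}
S_n(q)=\sum_{k=0}^{n-1}R(q^{dk})\,t_k,\qquad
t_k=\frac{(q^{a_1},\dots,q^{a_r};q^d)_k}{(q^d;q^d)_k^r}\,q^{ck}.
\end{equation}
The series \emph{telescopes} if its summand equals $Z_{k+1}-Z_k$ for large $k$, where $Z_k/t_k$ is a rational function of
$q$ and $q^{dk}$. This is decided by the $q$-Gosper algorithm \cite{Koornwinder}, and in that case
$\Phi_n(q)^r$ divides $S_n(q)$ for large $n$ for a trivial reason. Our main result is the following.

\begin{theorem}\label{thm:1}
Let $r\geqslant10$ and suppose that the series \eqref{S} does not telescope. Then
\[
S_p(q)\not\equiv0\pmod{\Phi_p(q)^5}
\]
for all sufficiently large primes $p$. If $S_p(q)\equiv0\pmod{\Phi_p(q)^4}$ for a sufficiently large prime $p$,
then $d\mid c$, all $a_i/d$ are congruent modulo $1$ to one reduced fraction $a/d_0$, and
\[
r=2d_0,\quad p\equiv-a\pmod{d_0},\qquad\text{or}\qquad r=d_0,\quad 2p\equiv-a\pmod{d_0}.
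\]
\end{theorem}

The two alternatives are the situations of \eqref{k4} and \eqref{k3}. By Dirichlet's theorem, Theorem~\ref{thm:1} also restricts
every congruence that holds for all large $n$ in a residue class.

The lower exponents can be described too. Call the series \emph{well-poised} if
$a_1\equiv\dots\equiv a_r\pmod d$ and $d\mid 2c+ra_1$, and put
\[
\sigma=\sigma(n)=\sum_{i=1}^r\Big\{\frac{-a_in^*}{d}\Big\},\qquad nn^*\equiv1\pmod d,
\]
where the braces denote the fractional part.

\begin{theorem}\label{thm:2}
Let $r\geqslant10$ and suppose that the series \eqref{S} does not telescope. For all sufficiently large primes $p$,
the exponent of $\Phi_p(q)$ in $S_p(q)$ is at most the following number.
\[
\begin{array}{l|ccccc}
&\sigma<1&\sigma=1&1<\sigma<2&\sigma=2&\sigma>2\\ \hline
\text{not well-poised}&1&2&0&0&0\\
\text{well-poised}&2&3&2&4&1
\end{array}
\]
The exponents $3$ and $4$ can occur only if $d\mid c$.
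\end{theorem}

In particular, a series which is not well-poised does not even vanish modulo $\Phi_p(q)$ when $\sigma>1$.
No entry of the table can be lowered, as the next result shows. It contains the cases $r\geqslant10$ of \eqref{k2} and \eqref{k4}, and
several of its other cases appear as conjectures in \cite{GS19}.

\begin{theorem}\label{thm:3}
Let $r\geqslant 10$, $n>1$ and $n\equiv-1\pmod d$. The following series do not telescope.

\textup{(a)} If $a_1,\dots,a_r>0$ and $\sigma=(a_1+\dots+a_r)/d\leqslant1$, then
\[
\sum_{k=0}^{n-1}\frac{(q^{a_1},\dots,q^{a_r};q^d)_k}{(q^d;q^d)_k^r}q^{dk}\equiv0\pmod{\Phi_n(q)^m},
\]
where $m$ is given by the first row of the table.

\textup{(b)} If $r\neq d$ is even, or if $r=d$ is odd, then
\[
\sum_{k=0}^{n-1}[2dk+1]\frac{(q;q^d)_k^r}{(q^d;q^d)_k^r}q^{(r(d-1)/2-d)k}\equiv0\pmod{\Phi_n(q)^m},
\]
where $m$ is given by the second row of the table, with $\sigma=r/d$.
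\end{theorem}

Theorem~\ref{thm:2} rests on a statement about the expansion at $q=1$. Throughout, let
\[
Q=q^d,\qquad\alpha_i=a_i/d,\qquad\gamma=c/d,\qquad\rho=r-\sum_i\alpha_i,\qquad
w(s)=\prod_{i=1}^r\frac{\Gamma(s+\alpha_i)}{\Gamma(s+1)}.
\]
Suppose that $0<\alpha_i<1$ and $R\in\Q[q,x]$. For $q=e^{\varepsilon/d}$ we have
\[
R(Q^k)\,t_k=\frac{w(k)}{w(0)}\sum_{b\geqslant0}g_b(k)\varepsilon^b,\qquad g_b\in\Q[s].
\]
Let $\nabla h=h(s+1)\prod_i(s+\alpha_i)-s^rh(s)$. The space $H=\Q[s]/\nabla\Q[s]$ has the basis $1,s,\dots,s^{r-2}$.
Let $V\subseteq H$ be the span of the $g_b$.

Call the series \emph{resonant} if $\gamma$ and $\rho$ are integers. In that case the Stirling series
$W(s)=s^{-\rho}(1+\cdots)$ of $w$ lies in $\Q((1/s))$. We then write $\Res g$ for the coefficient of $1/s$ in $gW$,
and $H^\circ\subset H$ for the kernel of $\Res$. In all other cases let $H^\circ=H$.
If the series is well-poised, then all $\alpha_i$ equal one number $\alpha$, and the involution $\iota g(s)=g(-\alpha-s)$
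splits $H^\circ$ into eigenspaces $H^\circ_+$ and $H^\circ_-$.

\begin{theorem}\label{thm:4}
Let $r\geqslant10$, suppose that the series does not telescope, and put $V^\circ=V\cap H^\circ$.
If the series is not well-poised, then $V^\circ=H^\circ$. If it is well-poised, then $V^\circ\ne0$, and
each of the projections $V^\circ\to H^\circ_\pm$ is zero or surjective.
\end{theorem}

A single $q$-congruence therefore forces congruences at $q=1$ for a whole space of polynomial factors, and
these can be tested. In Section~\ref{sec:stokes} we show that $V$ is governed by two explicit operators. For this we
factorize a Barnes-type integral into series in $q$ and in its modular transform. This technique is taken from
Garoufalidis and Kashaev \cite{GK} and Garoufalidis and Wheeler \cite{GW}, and its link with Stokes matrices from
Garoufalidis, Gu and Mari\~no \cite{GGM}. In Section~\ref{sec:inv} we study the invariant subspaces of the two operators
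and prove Theorem~\ref{thm:4}. Theorems~\ref{thm:1} and \ref{thm:2} are deduced in Section~\ref{sec:padic}. The valuations
found there play the role of the Hodge numbers in the principles proposed by Roberts and Rodriguez Villegas \cite{RRV}.
Theorem~\ref{thm:3} is proved in Section~\ref{sec:sharp}. Our argument leaves $r\leqslant9$ unsettled; see Section~\ref{sec:open}.

\section{Proof of Theorem \ref{thm:4}: the Stokes operators}\label{sec:stokes}
For a Laurent polynomial $h$ over $\Q(q)$, let
\[
\delta h=q^ch(Qx)\prod_i(1-q^{a_i}x)-(1-x)^rh(x).
\]
Then $(\delta h)(Q^k)t_k=Z_{k+1}-Z_k$, where $Z_k=(1-Q^k)^rh(Q^k)t_k$.

\begin{lemma}\label{lem:norm}
In Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:4} we may assume that $0<\alpha_i<1$, that $R\in\Q[q,x]$,
and that $\gamma$ is as large as we please.
\end{lemma}
\begin{proof}
For large $n$ we have $Z_n\equiv0\pmod{\Phi_n(q)^r}$, and the $\varepsilon$-expansion of $Z_{k+1}-Z_k$ has coefficients in
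$\nabla\Q[s]$. So we may add to $R$ any multiple of $\delta1$, and we may multiply $R$ by a nonzero element of $\Q(q)$.
Since $\delta1$ does not vanish at $x=0$ or at $x=q^{-a_i}$, we can make $R$ divisible by $x$ or by $1-q^{a_i}x$.
Absorbing this factor into $t_k$ raises $c$ or $a_i$ by $d$. Moving a linear factor from $t_k$ to $R$ lowers $a_i$ by $d$.
\end{proof}

Write $\e(s)=e^{2\pi is}$ and
\[
\theta_i=\e(\alpha_i),\qquad\nu=\prod_i\theta_i,\qquad z=\e(\gamma),\qquad z'=\frac1{z\nu},\qquad
N(y)=\prod_{i=1}^r\frac{1-\theta_iy}{1-y}.
\]
The series is well-poised if and only if the $\theta_i$ coincide and $z=z'$. It is resonant if and only if $z=z'=1$. Put
\[
\lambda=r-\sum_i\theta_i,\qquad\kappa=\frac{r-\sum_i\theta_i^2}{\lambda^2},\qquad\beta=\frac{\lambda^2(1+\kappa)}2,
\]
so that $N=1+\lambda y+\beta y^2+\cdots$ at $0$ and $N=\nu(1+\bar\lambda/y+\bar\beta/y^2+\cdots)$ at $\infty$.

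The ring $\cO=\C[y]/(1-y)^r$ carries the nondegenerate form
$\langle P,P'\rangle=\Res_{y=1}NPP'\,dy/y$. For $P\in\cO$ let $\xi_j=\xi_j(P)=\langle y^j,P\rangle$. For $P=1$ the numbers
$\xi_{-2},\dots,\xi_2$ are $-\beta,-\lambda,\nu-1,\nu\bar\lambda,\nu\bar\beta$.
Let $f^+$ and $f^-$ be the rational functions which have the principal part of $NP$ at $y=1$, have no other pole, and vanish at
$\infty$ and at $0$, respectively. Then
\[
f^+=\sum_{j\geqslant1}\xi_jy^{-j}\ \text{ near }\infty,\qquad f^-=f^++\xi_0=-\sum_{j\geqslant1}\xi_{-j}y^j\ \text{ near }0.
\]
If $P\in1^\perp$, we write $f_P$ for $f^+=f^-$. With $u=\lambda y-\bar\lambda/y$ and
$u_2=\kappa\lambda^2y^2-\bar\kappa\bar\lambda^2/y^2$, define operators on $\cO$ by
\begin{align}
MP={}&P+\xi_0,\qquad\Delta P=uP+z'\xi_{-1}y+z\xi_1y^{-1},\notag\\
DP={}&u_2P+z'(2\xi_{-2}-\lambda\xi_{-1})y^2+z(2\xi_2-\bar\lambda\xi_1)y^{-2}+z'\bar\lambda\xi_{-1}+z\lambda\xi_1\notag\\
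&+z'\big(\lambda\xi_0-\bar\lambda\xi_{-2}+(z'\nu+z'-2)\xi_{-1}-z\beta\xi_1\big)y\notag\\
&+z\big(\bar\lambda\xi_0-\lambda\xi_2+(z\nu+z-2)\xi_1-z'\nu\bar\beta\xi_{-1}\big)y^{-1}.\label{ops}
\end{align}
A subspace of $\cO$ is called \emph{invariant} if it is stable under $M$, $\Delta$ and $D$.

Let $s_0=-\frac12\min\alpha_i$. The formula
\begin{equation}\label{pair}
(g,P)=\int_{\operatorname{Re}s=s_0}g(s)w(s)f_P(\e(s))\,ds
\end{equation}
defines a perfect pairing of $H\otimes\C$ with $1^\perp$. Indeed, it vanishes for $g=\nabla h$, as one sees by shifting the
contour by $1$. The integrand decays exponentially, so its moments all vanish only if $P=0$. Finally, both spaces have dimension $r-1$.

We shall use two classical facts (see \cite{Loday}). By the Ramis--Sibuya theorem, bounded holomorphic functions on
sectors covering a punctured disc $0<|\tau|<\tau_0$ have a common Gevrey-$1$ expansion if they differ by $O(e^{-C/|\tau|})$,
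with $C>0$, on the overlaps. By Watson's lemma, a function whose Gevrey-$1$ expansion is zero on a sector of opening greater than $\pi$ vanishes.

\begin{lemma}\label{lem:stokes}
There is an invariant subspace $K\subseteq\cO$ such that $K\cap1^\perp$ is the annihilator of $V$.
If $K=\cO$, or if $z=1$ and $K\supseteq1^\perp$, then the series telescopes.
\end{lemma}
\begin{proof}
\emph{Step 1: two integrals.} Let $q=\e(\tau/d)$, $\varepsilon=2\pi i\tau$, $\omega=1/\tau$, $\tq=\e(-\omega)$, $x=\e(\tau s)$ and $y=\e(s)$.
Put $w^*(s)=\prod_i\Gamma(s)/\Gamma(s+1-\alpha_i)$. Then $w^*(s)\sim s^{-\rho}$, and the reflection formula gives
\begin{equation}\label{refl}
w^*(-s)=\e(\rho/2)N(y)w(s).
\end{equation}
For small $\tau$ in the sector $|\arg(\pm\tau)|\leqslant3\pi/4$, define
\[
T^\pm(s)=x^{\gamma-\rho/2}w(s)B^\pm(s),\qquad
B^\pm(s)=\prod_{j\geqslant1}\frac{w(\pm j\omega+s)\,w^*(\pm j\omega-s)}{w(\pm j\omega)\,w^*(\pm j\omega)}.
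\]
This is a quotient of double sine functions, written as a product in the manner of Shintani \cite{Shintani}.
By the product formula for the sine and by \eqref{refl},
\begin{equation}\label{fe}
\frac{T^\pm(s+1)}{T^\pm(s)}=q^c\prod_i\frac{1-q^{a_i}x}{1-Qx},\quad
\frac{T^+(s+\omega)}{T^+(s)}=zN(y),\quad\frac{T^-(s-\omega)}{T^-(s)}=z'N(y).
\end{equation}
The poles of $T^\pm(s)f^\pm(y)$ lie at $k\pm j\omega$ and $-\alpha_i-k\mp j\omega$, with $j,k\geqslant0$. These two families are
separated by the line through $s_0$ perpendicular to the bisector of the angle between $1$ and $\pm\omega$.
Integrating upwards along this line, put
\[
I^\pm(P)=\int R(x)\,T^\pm(s)f^\pm(y)\,ds .
\]
On the line, Stirling's formula gives $|wB^\pm|\leqslant Ce^{C|\tau s|}$, with $C$ depending only on the $\alpha_i$. At one end,
$x$ decays exponentially in $|\tau s|$ and $f^\pm$ is bounded. At the other end, $f^\pm$ decays exponentially in $|s|$.
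Since $\gamma$ is large, $I^\pm(P)$ is holomorphic in its sector and is $O(1/|\tau|)$.

Stirling's series also gives an expansion of $x^{\gamma-\rho/2}B^\pm(s)$ in powers of $\tau$, with polynomial coefficients and with $J$-th remainder
$O(|\tau|^J(1+|s|)^Je^{C'|\tau s|})$. By \eqref{fe} we have $T^\pm(k)=w(0)t_k$, which identifies the coefficients. Hence
\begin{equation}\label{asy}
I^\pm(P)\sim\sum_{b\geqslant0}(g_b,P)\,\varepsilon^b\qquad\text{for }P\in1^\perp .
\end{equation}

\emph{Step 2: the upper overlap.} Let $\pi/4\leqslant\arg\tau\leqslant3\pi/4$, so that $\tq$ is exponentially small. Put
\[
U^+(y)=\prod_{j\geqslant1}N(\tq^jy),\qquad U^-(y)=\prod_{j\geqslant1}\frac{N(y/\tq^j)}\nu .
\]
By \eqref{refl}, the function $T=T^\pm U^\pm(1)/U^\pm(y)$ is the same for both signs. It is holomorphic to the right of
$s_0+\omega\mathbb R$ and satisfies $T(s+\omega)=zT(s)$. By \eqref{fe} it is therefore a constant multiple of
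\begin{equation}\label{T}
x^\gamma(Qx;Q)_\infty^r/(q^{a_1}x,\dots,q^{a_r}x;Q)_\infty .
\end{equation}
We close the contour to the right. This is allowed because $T$ decays exponentially in $k$ near the points $k\pm j\omega$,
$f^\pm$ decays exponentially in $j$, and $U^\pm$ is bounded away from its poles. We obtain
$I^\pm=\mathcal F\circ\varrho^\pm/U^\pm(1)$, where
\begin{gather*}
\mathcal F(P)=-2\pi i\Res_{s=0}Y(s)N(y)P(y)\,ds,\qquad Y(s)=\sum_{k\geqslant0}R(Q^kx)T(s+k),\\
\varrho^+P=U^+(y)\Big(P+\sum_{j\geqslant1}z^jf^+(y/\tq^j)\prod_{0<l<j}N(y/\tq^l)\Big),\\
\varrho^-P=U^-(y)\Big(P+\sum_{j\geqslant1}z'^jf^-(\tq^jy)\prod_{0<l<j}N(\tq^ly)\Big).
\end{gather*}
The operators $\varrho^\pm$ on $\cO$ are convergent power series in $\tq$. Modulo $\tq^3$,
\begin{align*}
\varrho^+P&\equiv\big(1+\lambda y\tq+(\lambda y+\beta y^2)\tq^2\big)
\Big(P+\frac{z\xi_1}y\tq+\Big(\frac{z\xi_2}{y^2}+\frac{z^2\nu\xi_1}y\Big)\tq^2\Big),\\
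\varrho^-P&\equiv\Big(1+\frac{\bar\lambda}y\tq+\Big(\frac{\bar\lambda}y+\frac{\bar\beta}{y^2}\Big)\tq^2\Big)
\big(P-z'\xi_{-1}y\tq-(z'\xi_{-2}y^2+z'^2\xi_{-1}y)\tq^2\big).
\end{align*}
Write $(\varrho^-)^{-1}\varrho^+=1+A_1\tq+A_2\tq^2+\cdots$. Multiplying out gives $A_1=\Delta$ and $2A_2-A_1^2-2A_1=D$. Moreover,
\begin{equation}\label{jump}
I^+=\frac{U^-(1)}{U^+(1)}\,I^-\circ(1+A_1\tq+A_2\tq^2+\cdots).
\end{equation}

\emph{Step 3: the lower overlap.} Here $1/\tq$ is exponentially small. Replace $U^+$ and $U^-$ by
$\prod_{j\geqslant1}N(y/\tq^j)^{-1}$ and $\prod_{j\geqslant1}\nu/N(\tq^jy)$. Then $T^\pm N(y)U^\pm(1)/U^\pm(y)$ is the same for both signs,
is multiplied by $z$ under $s\mapsto s+\omega$, and is holomorphic to the left of $s_0+\omega\mathbb R$.
Closing the contour to the left, we again express $I^\pm$ as a common functional composed with a power series in $1/\tq$. The constant term
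of this series sends $P$ to the principal parts of $f^\pm/N$ at the zeros of $N$. This is a bijection, since $N$ vanishes neither at $0$ nor at $\infty$.
The function $f^-$ attached to $MP$ is $f^++\xi_0N$. Therefore
\begin{equation}\label{jump2}
I^+=I^-\circ\big(M+O(1/\tq)\big).
\end{equation}

\emph{Step 4: invariance.} Choose a multiple $L$ of $M-1$ with $\e(L)=M$. Put $J^\pm=\tau^hI^\pm\circ\tau^L$, where $h$ is a large integer
and $\arg\tau$ lies in $[-3\pi/4,3\pi/4]$ or $[\pi/4,7\pi/4]$, respectively. By \eqref{jump} and \eqref{jump2}, the Ramis--Sibuya theorem applies to $J^\pm$. We have
\[
\tau^hI^\pm(P)=J^\pm(P)+\chi(\tau)\,\xi_0\,J^\pm(1).
\]
Here $\chi=(\tau^{-l}-1)/(\nu-1)$ with $\e(l)=\nu$ if $\nu\neq1$, and $\chi=-\log\tau/(2\pi i)$ if $\nu=1$.

Suppose that $I^+(P)$ or $I^-(P)$ decays faster than every power of $\tau$ along the positive imaginary axis.
As $\chi$ is not asymptotic to a Laurent series, the expansions of $J^\pm(P)$ and $\xi_0J^\pm(1)$ are both zero. By Watson's lemma these functions vanish.
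Thus $I^+(P)=I^-(P)=0$, and also $I^\pm(MP)=0$.

Let $K$ be the set of all such $P$. It is stable under $M$. For $P\in K$, equation \eqref{jump} shows that $I^-(A_1P)$ is exponentially small, so that
$A_1P\in K$. In the same way $A_2P\in K$. Hence $K$ is invariant, and \eqref{asy} identifies $K\cap1^\perp$.

\emph{Step 5: telescoping.} Fix $\tau$ in the upper overlap with $q$ transcendental. If $K=\cO$, then $\mathcal F=0$.
If $z=1$, then $\varrho^+$ preserves $1^\perp$, because the residues of the elliptic function
$\sum_{j\in\Z}(U^+f_P)(y/\tq^j)$ sum to zero. So in the second case of the lemma $\mathcal F$ vanishes on $1^\perp$.
In both cases $Y(s)=Y_0+O(s^r)$, where $Y_0=0$ unless $z=1$. By \eqref{T},
\[
h=\frac{Y_0-Y}{(1-x)^rT}
\]
is a holomorphic function of $x$ for $0<|x|\leqslant1$, is meromorphic at $0$, and satisfies $\delta h=R$.
This equation continues $h$ to $\C\setminus\{0\}$ with polynomial growth, so $h$ is a Laurent polynomial.
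By linear algebra we may take its coefficients in $\Q(q)$.
\end{proof}

\section{Proof of Theorem \ref{thm:4}: the invariant subspaces}\label{sec:inv}
In this section $r\geqslant10$. Call a subspace of $\cO$ \emph{small} if it consists of constants. We record some consequences of \eqref{ops}.
Stability of $K$ under $M$ means that $1\in K$ or $1\in K^\perp$. Taking adjoints interchanges $z$ and $z'$, so that $K^\perp$ is invariant for
the interchanged parameters if $K$ is invariant. Also,
\begin{equation}\label{one}
\Delta1=(1-z')\big(\lambda y+\bar\lambda/(z'y)\big),\qquad\text{and $D1=0$ if $z'=1$.}
\end{equation}
Let $L_j$ be the span of $y^{-j},\dots,y^j$. It injects into $\cO$ if $2j<r$. Elements of $L_j\setminus L_{j-1}$ are said to have degree $j$.
We let \eqref{ops} act on Laurent polynomials too, and then $\Delta$ raises every positive degree by one.

\begin{lemma}\label{lem:kappa}
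We have $|\kappa|\leqslant4/|\lambda|$ and $\operatorname{Re}\kappa\geqslant0$. Moreover, $\operatorname{Re}\kappa=0$ if and only if the $\theta_i$ coincide.
\end{lemma}
\begin{proof}
Let $x_i=(1-\theta_i)/\lambda$. Then $\kappa=2/\lambda-\sum x_i^2$ and $\operatorname{Re}(2/\lambda)=\sum|x_i|^2$.
This gives the first inequality and $\operatorname{Re}\kappa=2\sum(\operatorname{Im}x_i)^2$. A line through $0$ contains at most one nonzero
point $1-\theta$ with $|\theta|=1$.
\end{proof}

\begin{lemma}\label{lem:eigen}
Let $K$ be invariant, and suppose that $z'=1$ or $1\notin K$. Then $\Delta$ and $D$ have no common eigenvector in $K/(K\cap\C)$.
\end{lemma}
\begin{proof}
The mean of the conjugates of a root of unity other than $1$ is at most $1/2$. Applying an automorphism of $\C$, we may
therefore assume that $\operatorname{Re}\lambda\geqslant r/2\geqslant5$. Then $|\kappa|<1$ and $\beta\neq0$.

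Let a nonconstant $P$ represent a common eigenvector, with eigenvalues $\mu$ and $\mu_2$. Then
\[
(\mu-u)P=F:=z'\xi_{-1}y+C+z\xi_1/y,\qquad(\mu_2-u_2)P=F_2,
\]
where $C$ is a constant and $F_2\in L_2$ is given by \eqref{ops} up to its constant term.
Note that $F=0$ would force $P=0$: in that case $NP$ has at most a double pole, so $\xi_j$ is an affine function of $j$ vanishing at $j=\pm1$.

The equation $(\mu_2-u_2)F=(\mu-u)F_2$ holds in $L_3$, hence identically. Its coefficients of $y^{\pm3}$ give
$\lambda\xi_{-2}=\beta\xi_{-1}$ and $\bar\lambda\xi_2=\bar\beta\xi_1$. Put $\Lambda=\bar\lambda\xi_{-1}+z\lambda\xi_1$.
Pairing $(\mu-u)P=F$ with $1/y$, $y$ and $1$, we get
\begin{align}
(\mu-z'(\nu-1))\xi_{-1}&=\lambda(\xi_0-C)-\beta\Lambda/\lambda,\label{e1}\\
(\mu-z(\nu-1))\xi_1&=\bar\lambda(\nu C-\xi_0)+\bar\beta\Lambda/(z\bar\lambda),\label{e2}\\
\mu\xi_0&=(\nu-1)C+(1/z-1)\Lambda.\label{e3}
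\end{align}
With the help of \eqref{e1} and \eqref{e2}, the coefficients of $y^{\pm2}$ give
\begin{equation}\label{e4}
\begin{aligned}
z'\xi_{-1}\big(\mu(1-\kappa)-2(1-z')\big)&=\lambda C(\kappa-z'),\\
z\xi_1\big(\mu(1-\bar\kappa)-2(1/z'-1)\big)&=\bar\lambda C(1/z'-\bar\kappa).
\end{aligned}
\end{equation}

\emph{The case $z'\neq1$.} Here $1\notin K$, so $C=\xi_0=0$. If one of $\xi_{\pm1}$ vanished, then \eqref{e1} or \eqref{e2} would give $\Lambda=0$ and so $F=0$.
Thus \eqref{e4} yields
\[
\mu=\frac{2(1-z')}{1-\kappa}=\frac{2(1/z'-1)}{1-\bar\kappa}\neq0 .
\]
If $z=1$, then \eqref{e1} and \eqref{e2} become $\mu\xi_{-1}=-\lambda\Lambda$ and $\mu\xi_1=\bar\lambda\Lambda$. These imply $\Lambda=0$ and $F=0$, which is impossible.

If $z\neq1$, then $\Lambda=0$ by \eqref{e3}, so $\mu=z'(\nu-1)=z(\nu-1)$. Hence $z=z'\neq\pm1$, $\mu=1/z-z$ and $\kappa=(1-z)/(1+z)$.
By Lemma~\ref{lem:kappa} all $\theta_i$ equal one number $\theta$. Then $\kappa=(1+\theta)/(r(1-\theta))$, so $\theta\neq-1$ and
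\[
r=\frac{(1+\theta)(1+z)}{(1-\theta)(1-z)}.
\]
For a root of unity $\vartheta\neq\pm1$, the geometric mean of $|1-\vartheta|$ over the conjugates lies in $[1,\sqrt3]$. This gives $r\leqslant3$, a contradiction.

\emph{The case $z'=1$.} Now \eqref{e4} reads $\mu\xi_{-1}=-\lambda C$ and $\mu z\xi_1=\bar\lambda C$.
If $\mu\neq0$, or if $\mu=\Lambda=0$, then $F$ is a multiple of $\mu-u$. Subtracting a constant from $P$ then makes $F=0$, so $P$ is constant.

There remains $\mu=C=0$, $\Lambda\neq0$. By \eqref{e3} we have $z=\nu=1$. By \eqref{e1} and \eqref{e2},
$2\xi_0=(1+\kappa)\Lambda=(1+\bar\kappa)\Lambda$, so that $\kappa\geqslant0$. The function $uf^++NF$ is a Laurent polynomial, and its expansions at $0$ and $\infty$ give
\[
uf^++NF=F+\Lambda+\bar\lambda\xi_0/y .
\]
At $y_0=-\bar\lambda/|\lambda|\neq1$ we have $u=0$ and $F=-\Lambda/|\lambda|$. Hence
\[
N(y_0)=1-|\lambda|+|\lambda|^2(1+\kappa)/2>1.
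\]
But $\sum_i|1-\theta_iy_0|^2=r|1-y_0|^2-2|\lambda|$, so $|N(y_0)|<1$ by the inequality of the arithmetic and geometric means.
\end{proof}

\begin{lemma}\label{lem:unequal}
If the $\theta_i$ do not all coincide and $K$ is invariant, then $K$ or $K^\perp$ is small.
\end{lemma}
\begin{proof}
Suppose that $K$ is not small. We first show that $K\cap L_3$ contains two elements which are independent modulo constants.
If $1\in K$ and $z'\neq1$, take $\Delta1$ and $\Delta^21$. Otherwise we use Laffey's theorem \cite{Laffey}: two complex matrices whose commutator has rank at most one
are simultaneously triangularizable. By Lemma~\ref{lem:eigen}, the commutator $[\Delta,D]$ has rank at least two on $K/(K\cap\C)$, and by \eqref{ops} its image lies in $L_3$.

Next we show that $K+L_3=\cO$. If the two elements have independent pairs of coefficients of $y^{3}$ and $y^{-3}$, apply the powers of $\Delta$ to them.
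Otherwise $K$ contains an element $X$ of degree $1$ or $2$.

Suppose that the extreme exponents of $X$ are $j\geqslant1$ and $-j'\leqslant-1$. For $l\geqslant2$, the extreme coefficients of $\Delta^{l-2}DX$ are those of $\Delta^lX$
multiplied by $\kappa$ and $-\bar\kappa$. These two factors differ by Lemma~\ref{lem:kappa}. So every Laurent polynomial is congruent modulo $K$ to one with
exponents in $[-j'-1,j+1]$, as required.

Suppose instead that $X$ is, say, a polynomial in $y$, of degree $j$. If all $\Delta^lX$ are polynomials in $y$, we are done, since $\C[y]$ maps onto $\cO$.
If not, the first one that is not has extreme exponents $j+l$ and $-1$. The preceding argument reduces all exponents to $[-2,j+l+1]$, and
$\Delta^{l+1}X,\dots,X$ reduce them to $[-2,j-1]$.

Since $\dim L_3=7$, the codimension of $K$ is at most $5$, and at most $4$ if $1\in K$. If $K^\perp$ is not small either, the same holds for $K^\perp$. One of the two contains $1$,
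and so $r\leqslant9$.
\end{proof}

In the rest of this section, whenever all $\theta_i$ equal $\theta$, we replace $y$ by $y/\sqrt\theta$. The formulas \eqref{ops} remain valid, and now
\[
\bar\lambda=-\lambda,\qquad u=\lambda(y+1/y),\qquad u_2=\kappa u^2-2\kappa\lambda^2,\qquad N(y)N(1/y)=\nu .
\]

\begin{lemma}\label{lem:equal}
Suppose that the $\theta_i$ coincide, and let $K$ be invariant and not small. Then
\begin{equation}\label{dim}
\dim K/(K\cap\C)\geqslant\lfloor(r-3)/2\rfloor .
\end{equation}
If $z\neq z'$, then $K^\perp$ is small.
\end{lemma}
\begin{proof}
The operator $D-\kappa\Delta^2+2\kappa\lambda^2$ has its image in $L_2$. By Lemma~\ref{lem:eigen} and \eqref{one}, $K$ therefore contains a nonconstant element of $L_2$.
So it contains elements of every degree $j\geqslant2$, and \eqref{dim} follows.

Let $z\neq z'$ and suppose that $K^\perp$ is not small. We are free to interchange $K$ and $K^\perp$.
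If $\nu=1$, then $z,z'\neq1$, and we may assume that $1\in K$. With $\beta'=\lambda^2(1-\kappa^2)/2$ we have, modulo constants,
\begin{align*}
\Delta1&=\lambda(1-z')y+\lambda(1-z)/y,\\
(D-\kappa\Delta^2)1&\equiv\lambda(1-z')(\beta'+2z')y+\lambda(1-z)(\beta'+2z)/y .
\end{align*}
Hence $L_1\subseteq K$ and $K=\cO$, a contradiction.

Let $\nu\neq1$, and assume now that $K\subseteq1^\perp$. Take $X\in K$ of degree $2$ and put $P=(\mu-\Delta)^{-1}X\in K$. Then
$\xi=\xi_1(P)$ and $\eta=\xi_{-1}(P)/z$ are rational functions of $\mu$. The point $(\xi,\eta)$ lies on a line $\ell$ whose equation has coefficients of degree at most $1$ in $\mu$.
For $z\neq1$ this is the line $\xi=\eta$, which comes from $\langle1,\Delta P\rangle=0$. For $z=1$ it comes from $\langle X',P\rangle=0$, where $X'\in K^\perp$ has degree $2$.
Here we use that $\lambda\xi_{\pm2}-\mu\xi_{\pm1}$ is an affine function of $\xi$ and $\eta$ with constant coefficients.

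Let $X^\sharp=NX-f_X\in L_2$, and put
\[
F=\eta y/\nu+z\xi/y,\qquad F^\sharp=\eta y+\lambda(\xi-\eta)+z\xi/y .
\]
Then $(\mu-u)P=X+F$. Expanding at $0$ and $\infty$ gives $(\mu-u)f_P=N(X+F)-X^\sharp-F^\sharp$. Setting $\mu=u(y)=u(1/y)$, we obtain
\begin{equation}\label{two}
\begin{aligned}
N(y)\,(X+F)(y)&=(X^\sharp+F^\sharp)(y),\\
\nu\,(X+F)(1/y)&=N(y)\,(X^\sharp+F^\sharp)(1/y).
\end{aligned}
\end{equation}
Eliminating $N(y)$ gives a conic in $(\xi,\eta)$, whose quadratic part is
\[
(1-1/\nu)\eta^2+(1-\nu)z^2\xi^2+\lambda^2(\xi-\eta)^2+\mu(\xi-\eta)(z\xi+\eta).
\]
This form does not vanish on the direction of $\ell$. For $z\neq1$ its value at $(1,1)$ is $(1-\nu)z(z-z')$. For $z=1$ its discriminant is
\[
4\lambda^4+4(\mu+\lambda^2+1-\nu)(\mu-\lambda^2-1+1/\nu).
\]
This is a square in $\C(\mu)$ only if $|1-\nu|\in\{0,2|\lambda|\}$, whereas $0<|1-\nu|\leqslant r|1-\theta|=|\lambda|$.

The equations \eqref{two} and the equation of $\ell$ have a common solution, so their $3\times3$ determinant vanishes. It is a quadratic polynomial in $N(y)$ with coefficients in $L_4$.
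Since $N$ has a pole of order $r>8$, these coefficients are all zero.
Now replace $N(y)$ in \eqref{two} by an indeterminate. The resulting system has a unique solution, and it lies on $\ell$ and on the conic. As $\ell$ is not contained in the conic,
this solution does not depend on the indeterminate, and so it satisfies $(X+F)(y)=(X+F)(1/y)=0$. It equals $(\xi,\eta)$, because the difference of the two points is parallel to $\ell$ and is a zero of the quadratic part.
Thus $\mu-u$ divides $X+F$, and $P\in L_1$. But then $X=\lim_{\mu\to\infty}\mu P\in L_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $K$ be as in Lemma~\ref{lem:stokes}. If $K^\perp$ were small, then by \eqref{one} either $K=\cO$, or $K=1^\perp$ and $z=1$, and the series would telescope. So $K^\perp$ is not small.

In the resonant case $f_1=N-1$, and $(g,1)$ is a nonzero multiple of $\Res g$. To see this, use \eqref{refl} and close a long segment of the contour to the left in the term with $wN$, and to the right in the term with $w$.
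So the dual of $H^\circ$ is $1^\perp/\C$ in the resonant case, and $1^\perp$ otherwise.

If the series is not well-poised, then $K$ is small by Lemmas~\ref{lem:unequal} and \ref{lem:equal}. By \eqref{one}, $K\cap1^\perp$ can then be nonzero only in the resonant case. Hence $V\supseteq H^\circ$.

Let the series be well-poised, so that $z=z'$ and $z^2\nu=1$. The map $Jf=zN(y)f(1/y)$ is an involution on the functions $f_P$, and hence on $1^\perp$. Let $B_\pm$ be its eigenspaces.
Up to scalars, $J$ reverses the order of the coefficients in the numerator of $f_P$, so $\dim B_\pm\leqslant r/2$.
The number $\langle P,P'\rangle$ is the residue of $f_Pf_{P'}N^{-1}dy/y$ at the pole of $N$, and minus its residue at the zero of $N$. So $J$ is an isometry, and $B_+\perp B_-$.
The substitution $s\mapsto-\alpha-s$ in \eqref{pair} shows that $\pm J$ is adjoint to $\iota$.

We claim that $B_-$ is invariant. For $P\in B_-$ we have
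\[
\xi_0=0,\qquad\xi_{-1}=z\xi_1,\qquad\xi_{-2}=z(\xi_2+\lambda\xi_1).
\]
Write $\Delta P=uP+F$ and $DP=u_2P+F_2$ as in \eqref{ops}. The functions
\[
uf_P+NF-F(1/y)/z,\qquad u_2f_P+NF_2-F_2(1/y)/z
\]
change sign under $J$, and at the pole of $N$ they have the principal parts of $N\Delta P$ and $NDP$. Substituting the three relations shows that their coefficients of $y^{-2},y^{-1},y^0$ at $y=0$ are zero.
So they vanish at $0$, and hence at $\infty$. This proves the claim.

Let $\cO^\circ=1^\perp/\C$ in the resonant case, where $1\in B_-$, and let $\cO^\circ=\cO$ otherwise, where $1\notin B_-$. Then $\cO^\circ$ is the direct sum of the image of $B_-$ and its orthogonal complement.
Both summands are invariant, and both have dimension at most $r/2$ modulo constants. They are irreducible. Otherwise a proper nonzero invariant subspace of a summand and its orthogonal complement in that summand would both satisfy \eqref{dim},
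one of them containing $1$ if the summand does. This would give $2\lfloor(r-3)/2\rfloor\leqslant r/2$, which is false.

It follows that the annihilator of $V^\circ$, which is the image of $K\cap1^\perp$, either contains the image of $B_\pm$ or meets it trivially. This is the assertion about the projections.
Finally, $V^\circ=0$ would give $\dim K^\perp\leqslant2$, contrary to \eqref{dim}.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:padic}
Let $p$ be a large prime. Define $\alpha_i'\in(0,1)\cap\frac1d\Z$ by the condition that $k_i=p\alpha_i'-\alpha_i$ be an integer. Then $\sigma=\sum_i(1-\alpha_i')$. For $g\in\Z_p[s]$ put
\[
F_g(v)=\sum_{k=0}^{p-1}g(k+v)\prod_{i=1}^r\frac{(\alpha_i+v)_k}{(1+v)_k}\in\Z_p[[v]] .
\]
By telescoping, $F_{\nabla h}(0)\equiv0\pmod{p^r}$ for $h\in\Z_p[s]$. The polynomial
\[
G(s)=\prod_{i=1}^r\ \prod_{k_i<k<p}(s-k+p\alpha_i')
\]
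has degree $\sigma p-\rho$, and $G(s+1)/G(s)\equiv\prod_i(s+\alpha_i)/(s+1)$ modulo $p$. With $X=s^p-s$, define
\[
\cC g=\sum_{k\in\F_p}(gG)(s+k)\in\F_p[X].
\]
Then $\cC\nabla=0$, and $F_g(s)\equiv\cC g/G(s)\pmod p$.
Let $\cL$ and $\cL'$ consist of the polynomials in $\Z_p[s]$ of degree at most $r-2$ and at most $(r-\sigma)p+\rho-2$, respectively. We regard $\cL$ as a lattice in $H\otimes\Q_p$.

\begin{lemma}\label{lem:lattice}
The spaces $\cC\cL$ and $\cC\cL'$ consist of all polynomials in $X$ of degree less than $\lfloor\sigma\rfloor$ and less than $r-1$, respectively. Moreover, $p\cL'\subseteq\cL+\nabla\Z_p[s]$.
\end{lemma}
\begin{proof}
The sum $\sum_k(s+k)^j$ has degree at most $\lfloor(j+1)/p\rfloor-1$ in $X$, with equality if $p\mid j+1$. This gives the upper bounds for the degrees.

The polynomial $\nabla s^j$ has degree $j+r-1$ and leading coefficient $j+\sum\alpha_i$. This coefficient is a unit unless it equals $(l-\sigma)p$ for an integer $l>\sigma$.
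Call the degree $j+r-1$ exceptional in that case. For a monic $g$ of this degree we have $\deg gG=lp-1$, so $\cC g$ has degree exactly $l-1\geqslant\lfloor\sigma\rfloor$.

The map $\cC\colon\F_p[s]\to\F_p[X]$ is $\F_p[X]$-linear. It is onto, because $G$ vanishes on no full coset of $\F_p$ in $\overline{\F}_p$. Given a polynomial in $X$ of degree less than $\lfloor\sigma\rfloor$, take a preimage of least degree.
That degree is not exceptional, and it cannot be lowered by $\nabla$, so it is at most $r-2$. This determines $\cC\cL$, and the exceptional degrees with $\sigma<l<r$ then determine $\cC\cL'$.

These $r-1-\lfloor\sigma\rfloor$ degrees are the only exceptional ones in $\cL'$, and the corresponding leading coefficients have valuation $1$. So the quotient of $\cL'$ by $\cL+(\cL'\cap\nabla\Z_p[s])$ has order at most $p^{r-1-\lfloor\sigma\rfloor}$.
It maps onto the $\F_p$-space $\cC\cL'/\cC\cL$ of that order, and is therefore killed by $p$.
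\end{proof}

In the well-poised case put $\eta=(-1)^{rk_1}$. Since $G(k_1-s)\equiv\eta G(s)\pmod p$, we have $(\cC\iota g)(X)=\eta\,(\cC g)(-X)$.
Call an eigenspace of $\iota$ \emph{even} or \emph{odd} according to the parity of the polynomials $\cC g$.

\begin{lemma}\label{lem:val}
Let $H_*$ be one of $H^\circ_\pm$ if the series is well-poised, and $H^\circ$ otherwise. Let $j\geqslant0$ be the least integer which has the parity of $H_*$ in the well-poised case, and differs from $\sigma-1$ in the resonant case.
Then the least $p$-adic valuation of $F_g(0)$, for $g\in\cL\cap(H_*\otimes\Q_p)$, is $j$ if $j<\lfloor\sigma\rfloor$, and $j+1$ otherwise.
\end{lemma}
\begin{proof}
We first express the two kinds of linear conditions defining $H_*$ in terms of $F_g$.

In the resonant case, let $W'(l)=l^{-\sigma}(1+b_1/l+b_2/l^2+\cdots)$ be the Stirling series for the parameters $\alpha_i'$, and put $\Omega(v)=p^{-\sigma}W'(v/p)$. Then
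\[
W(s)=G(s)\prod_{k=0}^{p-1}\Omega(s-k),
\]
since both sides begin with $s^{-\rho}$ and satisfy the same recurrence in $s$. By the von Staudt--Clausen theorem, $p^ib_i\in p^{\min(i,5)}\Z_p$.
So, modulo $p^5$, the series $W$ is a rational function with poles at $0,\dots,p-1$. Adding up the residues of $gW$ by means of the recurrence, we get
\begin{equation}\label{res}
\Res g\equiv\Res_{v=0}F_g(v)U(v)\Omega(v)\pmod{p^5},
\end{equation}
where $U(v)=G(v)\prod_{0<k<p}\Omega(v-k)$ is a unit power series. In particular, $-\Res g$ is congruent modulo $p$ to the coefficient of $X^{\sigma-1}$ in $\cC g$.

In the well-poised case, write $\alpha'=\alpha_1'$, $v^*=-p\alpha'-v$ and $\varphi(v)=(\alpha+v)_{k_1}^r/(1+v)_{k_1}^r$. Then $\varphi(v)\varphi(v^*)=1$, and $\varphi\equiv\eta$ modulo the ideal $(p,v)$.
Modulo $(p,v)^r$, only the terms with $k\leqslant k_1$ contribute to $F_g$, and reversing their order gives $F_g(v^*)\equiv\varphi(v^*)F_{\iota g}(v)$.
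Hence, for an eigenvector $g$ of $\iota$, the series
\begin{equation}\label{sym}
(\eta\varphi)^{-1/2}F_g=\sum_ic_i\hat v^i,\qquad\hat v=v+p\alpha'/2,
\end{equation}
is even or odd in $\hat v$ modulo $(p,v)^r$, with the parity of $\cC g$.

Now let $g\in\cL'$ satisfy the linear conditions defining $H_*$, and let $\bar c$ be the coefficient of $X^j$ in $\cC g$. We claim that
\begin{equation}\label{claim}
F_g(0)\equiv(\text{unit})\cdot p^j\,\bar c\pmod{p^{j+1}}.
\end{equation}
This is clear for $j=0$, and it follows from \eqref{sym} for $j=1$ in the well-poised case. If $j=1$ and the series is not well-poised, then it is resonant with $\sigma=1$.
In this case \eqref{res} gives $F_g(0)\equiv-pb_1F_g'(0)\pmod{p^2}$, and $b_1=-\frac12\sum\alpha_i'(1-\alpha_i')\neq0$.

In the remaining cases the series is well-poised and resonant, $\sigma\in\{1,2\}$ and $j=\sigma+1$. Stirling's series gives
\[
\Omega=\hat v^{-\sigma}(1-bp^2\hat v^{-2}+\cdots),\qquad b=\tfrac r3B_3(\alpha'/2)>0,
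\]
where $B_3$ is the Bernoulli polynomial. So \eqref{res} and \eqref{sym} give $c_{\sigma-1}\equiv bp^2c_{\sigma+1}\pmod{p^3}$. The value of \eqref{sym} at $v=0$ is then congruent to
\[
p^{\sigma+1}c_{\sigma+1}(\alpha'/2)^{\sigma-1}\big(b+\alpha'^2/4\big)\pmod{p^{\sigma+2}}.
\]
The nonzero rational numbers occurring here depend only on $p$ modulo $d$, so they are units. This proves \eqref{claim}.

By Lemma~\ref{lem:lattice} there is a $g\in\cL'$ with $\cC g=X^j$, and $g\in\cL$ if $j<\lfloor\sigma\rfloor$. In the well-poised case we project it to the required eigenspace of $\iota$.
In the resonant case $\Res g\equiv0\pmod p$, and we make $\Res g=0$ by subtracting a multiple of $pg_0$, where $g_0\in\cL$ and $\cC g_0=X^{\sigma-1}$.
The two adjustments are compatible, since $\Res\iota g=(-1)^{\rho+1}\Res g$.
If $j<\lfloor\sigma\rfloor$, the lemma now follows from \eqref{claim}. Otherwise $\bar c=0$ for all elements of $\cL$, while $pg$ is congruent modulo $\nabla\Z_p[s]$ to an element of $\cL$. So the least valuation is $j+1$.
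\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Suppose that $\Phi_p(q)^m$ divides $S_p(q)$, where $m\leqslant5$. The denominator of $S_p(q)$ divides a product of $q$-integers $[dk]$ with $k<p$, and these are units of $\Z_p[[q-1]]$.
Also $\Phi_p(q)\equiv(q-1)^{p-1}\pmod p$. Hence, for $b<p-1$, the coefficient $F_{g_b}(0)$ of $\varepsilon^b$ in $S_p(e^{\varepsilon/d})$ is divisible by $p^m$.
Finitely many $g_b$ span $V$, and so, for large $p$,
\[
F_g(0)\equiv0\pmod{p^m}\qquad\text{for all }g\in\cL\cap(V^\circ\otimes\Q_p).
\]
By Theorem~\ref{thm:4}, either $V^\circ$ is one of the spaces $H_*$ of Lemma~\ref{lem:val}, or it projects onto both $H^\circ_+$ and $H^\circ_-$. In the second case the same holds for the lattices when $p$ is large.
The two least valuations in Lemma~\ref{lem:val} are different, so the smaller one is attained on $V^\circ$. In either case $m$ is at most one of the numbers in that lemma.

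For $H^\circ$ and for the even eigenspace, this number is $1$ if $\sigma<1$ and $0$ if $\sigma\geqslant1$. The exception is the resonant case with $\sigma=1$, where it is $2$ and $3$, respectively.
For the odd eigenspace it is $2$ if $\sigma<2$ and $1$ if $\sigma\geqslant2$. The exception is the resonant case with $\sigma=2$, where it is $4$. Resonance implies $d\mid c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The first assertion is contained in Theorem~\ref{thm:2}. The exponent $4$ requires a well-poised series with $d\mid c$ and $\sigma=rk/d_0=2$, where $0<k<d_0$ and $kp\equiv-a\pmod{d_0}$.
Since $k$ is coprime with $d_0$, it equals $1$ or $2$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:sharp}
We may take $R=1$, $\gamma=1$ in (a), and $R=1-qx^2$, $\gamma=\rho/2-1$ in (b). In both cases $\gamma+\deg R<\rho$.
If the series telescoped, the $q$-Gosper algorithm would give $R=\delta h$ for a Laurent polynomial $h$. The lowest exponent of $h$ would be at least $-\gamma$, and then $\deg R\geqslant r-\gamma$, which is false.

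Let $\zeta$ be a primitive $n$-th root of unity, and let $q=\zeta e^{\varepsilon/d}$. Put $\alpha_i'=1-\alpha_i$, $k_i=n\alpha_i'-\alpha_i$ and $w'(l)=\prod_i(\alpha_i')_l/l!$.
The quotient $t_{(l+1)n}/t_{ln}$ equals $w'(l+1)/w'(l)$ times a power series in $\varepsilon$ and $v=l\varepsilon$, and this series is $1$ at $\varepsilon=0$. So $t_{ln}/w'(l)$ is a unit of $\C[[\varepsilon,v]]$, and
\[
\frac1{w'(l)}\sum_{k=0}^{n-1}R(Q^{ln+k})\,t_{ln+k}=\Psi(\varepsilon,v)=\sum_{b\geqslant0}\psi_b(l)\varepsilon^b,\qquad\deg\psi_b\leqslant b .
\]
Since $S_n(q)=\Psi(\varepsilon,0)$, it suffices to show that $\psi_b=0$ for $b<m$.

\begin{lemma}\label{lem:psi}
Let $M_0$ be the number of elements of $\Z-\gamma$ in the interval $(0,\sigma)$.

\textup{(i)} If $\psi_b=0$ for all $b<M_0$, then $\deg\psi_b<b$ for all $b$.

\textup{(ii)} In the resonant case no $\psi_b$ has degree $\sigma-1$.

\textup{(iii)} In case \textup{(b)}, $\psi_b(-\alpha_1'-l)=(-1)^{r+1}\psi_b(l)$ for $b<r$.
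\end{lemma}
\begin{proof}
(i) The polynomial $G_0(x)=\prod_i(\zeta^dx;\zeta^d)_{n-1-k_i}$ has degree $\sigma n-\rho$. Up to a unit, $\Psi(0,v)$ is the value of $\sum_{k<n}\zeta^{ck}(RG_0)(\zeta^{dk}x)$ at $x=e^{nv}$.
A monomial $x^j$ survives the summation only if $(j+\gamma)/n\in\Z-\gamma$, and we have $0<j+\gamma<\sigma n$. A nonzero polynomial with at most $M_0$ terms cannot vanish to order $M_0$ at $x=1$. So $\Psi(0,v)=0$.

(ii) Let $T(x)$ be the power series \eqref{T}. Then
\[
\log\big(x^{-\gamma}T\big)=\sum_{j\geqslant1}\frac{\sum_iq^{a_ij}-rQ^j}{j(1-Q^j)}\,x^j .
\]
The coefficient of $\varepsilon^0$ is $\log(G_0(x)(1-x^n)^{-\sigma})$. For $b\geqslant1$, the coefficient of $\varepsilon^b$ is $\sum_j\chi_b(j)j^{b-1}x^j$ with $\chi_b$ of period $n$. This is a rational function which is bounded at $\infty$ and has its poles at $n$-th roots of unity.
So each $\varepsilon$-coefficient of $RT$ is a rational function vanishing at $0$ and $\infty$, and the residues of $RT\,dx/x$ at the $n$-th roots of unity sum to zero.
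In other words, the element $\sum_{k<n}(RT)(Q^ke^{nv})$ of $\C((v))[[\varepsilon]]$ has no residue in $v$.

Let $W'(l)=l^{-\sigma}(1+\cdots)$ be the Stirling series for the $\alpha_i'$. The elements $T(e^{nv})$ and $\varepsilon^{-\sigma}W'(l)\,t_{ln}/w'(l)$ of this ring satisfy the same equation under $v\mapsto v+\varepsilon$. They are therefore proportional.
Hence no product $\psi_bW'$ has a term in $1/l$, which proves (ii).

(iii) Modulo $\varepsilon^r$, only the terms with $k\leqslant k_1$ contribute. With $x=Q^{ln+k}$, they equal $(1/x-qx)\,E(l,k)$, where $E(l,k)=x\,t_{ln+k}/w'(l)$ is a unit of $\C[l][[\varepsilon]]$.
The ratios of $E$ in $k$ and in $l$ are products of values of
\[
g(x)=q^{r(d-1)/2}(1-qx)^r/(1-Qx)^r
\]
and of $w'(l)/w'(l+1)$. The substitution $(l,k)\mapsto(-\alpha_1'-l,k_1-k)$ replaces $x$ by $1/(qx)$. Since $g(x)g(1/(qQx))=1$, it preserves these ratios, and so it multiplies $E$ by a sign.
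At $\varepsilon=0$ and $k=0$ this sign is found to be $(-1)^{rk_1}$. It equals $(-1)^r$, because $k_1$ is odd when $d$ is odd. The factor $1/x-qx$ changes sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $j$ be the least degree which (ii) and (iii) allow for a nonzero $\psi_b$ with $b<r$. Then $\psi_b=0$ for $b<j$, and by (i) also $\psi_j=0$ if $j\geqslant M_0$.

In case (a) we have $M_0=0$, with $j=0$ for $\sigma<1$ and $j=1$ for $\sigma=1$.
In case (b), the pair $(j,M_0)$ is $(2,0)$ for $\sigma=1$, it is $(3,1)$ for $\sigma=2$, and it is $(1,1)$ for the other $\sigma<2$. For $\sigma>2$ we have $j=1$. These values give the entries of the table.
\end{proof}

\section{An open problem}\label{sec:open}
The hypothesis $r\geqslant10$ comes from the dimension counts of Section~\ref{sec:inv}. For smaller $r$ the operators \eqref{ops} may have invariant subspaces that we have not been able to exclude, and these could
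lead to sporadic $q$-congruences. In particular, the following question remains open.

\begin{problem}
Let $6\leqslant r\leqslant9$. Is there a series \eqref{S} which does not telescope and satisfies $S_p(q)\equiv0\pmod{\Phi_p(q)^5}$ for infinitely many primes $p$?
\end{problem}

\end{document}
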